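# Divergence of the perturbation series for homogeneous turbulence with Gaussian initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Navier–Stokes and Euler equations on $\mathbb R^d$, $d\ge2$, started from a homogeneous Gaussian field, and expand the two-point velocity correlation in powers of the Reynolds number or of time. These series have long been expected to have zero radius of convergence. We prove this for the Reynolds expansion of every nondegenerate ensemble of finite energy, and for the inviscid time expansion when the spectrum decays faster than exponentially. Every nonzero isotropic ensemble in dimension three is nondegenerate. The divergence occurs at almost every separation, and its exact Gevrey order is $1/2$. The same criterion shows that the loop expansion of the matter correlation function in cosmology, known to diverge in one dimension, diverges in three.

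## 1 Introduction

Our object of study is the initial value problem

$$\partial_tu=\nu\Delta u-\lambda\,\mathbb P\,\mathrm{div}(u\otimes u),\qquad u(0)=\xi,\qquad x\in\mathbb R^d,\tag{1.1}$$

where $d\ge2$, $\nu\ge0$, $\mathbb P$ is the Leray projection and $\xi$ is a centered, homogeneous, divergence-free Gaussian field. This is the classical model of freely decaying turbulence. Its basic observable is the correlation $\mathrm E[u(t,x)\cdot u(t,0)]$, for which two expansions are in use.

1. *Reynolds expansion.* For $\nu>0$, one iterates Duhamel's formula and averages term by term with Wick's rule. This gives a power series in $\lambda$, which is proportional to the Reynolds number. Statistical closures are commonly obtained by truncating or partially resumming this series; see [17] and [8, Chapter 9].
2. *Time expansion.* One computes the Taylor coefficients at $t=0$, as in Proudman and Reid [21] and Deissler [5]. For $\nu=0$ the two expansions coincide, since only the product $\lambda t$ appears.

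For a single suitable initial condition, the Reynolds expansion converges when $\lambda$ is small; see [16, 23]. After Gaussian averaging, the coefficient of order $n$ is a sum over about $\sqrt{n!}$ pairings, and the series is believed to diverge for every $\lambda\neq0$. Kraichnan [12] designed his convergents for such series, and warned that they may fail to determine the functions they represent. As far as we know, the divergence has not been proved for (1.1). Counting pairings is not enough, because their contributions have both signs and can cancel completely. For instance, when $\nu=0$ all corrections to the mean energy vanish.

The closest results we know concern exactly solvable models in one dimension. Fournier and Frisch [7] obtained exact formulas for the Burgers equation with Gaussian data. For one-dimensional gravitational collapse, McQuinn and White [14] showed that the expansion of the power spectrum converges. Pajer and van der Woude [18] then showed that the expansion of the correlation function diverges, and they expected divergence in three dimensions as well. Numerical evidence in that direction is given in [2]. We go beyond these works in three respects.

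1. We treat the Navier–Stokes and Euler equations themselves, in every dimension $d\geq 2$, as well as gravitational collapse in dimension three. No formula for the solution is available in these cases.
2. The ensemble is arbitrary, subject to explicit nondegeneracy and decay conditions. For isotropic ensembles and $\nu>0$ we decide the question in every case.
3. We obtain the exact order of growth of the coefficients, at all separations outside a set of dimension zero on each line through the origin.

The proof has two parts. First we show that cancellations cannot occur at all orders and almost all separations. The variance of a high derivative of a truncated expansion is the square of a Hilbert norm, so it controls each individual term, and in particular the top Wiener chaos of that term. This step is in the spirit of Zakharov's heuristic use of unitarity to link multiparticle amplitudes with large orders of perturbation theory [24]. The use of potential theory to propagate divergence follows Pérez-Marco [19].

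Then we bound the top chaos from below. At collinear wave vectors, certain derivatives of the kernels solve a recursion with nonnegative coefficients, namely that of the stagnation-point flows of [4, 20]. Concentrating the Fourier transform near a half-line is an idea of Li and Sinai [13], and positivity in Fourier space was used for a model equation by Montgomery-Smith [15].

Section 2 contains the statements. Section 3 collects the Gaussian and polynomial estimates we need, and Section 4 establishes a general criterion for divergence. It is applied to (1.1) in Section 5 and to gravitational collapse in Section 6.

## 2 Main results

### 2.1 The perturbation series

Write $\mathrm E[\xi(x)\xi(0)^T]=\int e^{ik\cdot x}\Phi(dk)$ and $\tau=\mathrm{tr}\,\Phi$. We always assume that $\tau$ is finite and that $\tau(\{0\})=0$. The dot product is extended bilinearly to complex vectors. We set $P(k)=\mathrm{Id}-kk^T/(k\cdot k)$ and $P(0)=\mathrm{Id}$.

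Let $k_1,\dots,k_n\in\mathbb R^d$ and $a_1,\dots,a_n\in\mathbb C^d$. For nonempty $I\subset[n]=\{1,\dots,n\}$, put

$$k_I=\sum_{i\in I}k_i,\qquad S_I=\sum_{i\in I}|k_i|,\qquad K=k_{[n]}.$$

The symbol $\sum_{(J,J')}$ stands for a sum over the ordered partitions of $I$ into two nonempty sets. Define $U_{\{i\}}(t)=e^{-\nu t\,k_i\cdot k_i}P(k_i)a_i$ and, for $|I|\ge2$,

$$U_I(t)=-i\sum_{(J,J')}\int_0^te^{-\nu(t-s)k_I\cdot k_I}\,\big(k_I\cdot U_J(s)\big)\,P(k_I)U_{J'}(s)\,ds.\tag{2.1}$$

Let $M_n(k_1,\dots,k_n)[a_1,\dots,a_n]=U_{[n]}(t)/n!$. The formal solution of (1.1) is $\sum_{n\ge1}\lambda^{n-1}u_n$, where

$$u_n(t,x)=\int e^{iK\cdot x}M_n(k_1,\dots,k_n)[\hat\xi(dk_1),\dots,\hat\xi(dk_n)].\tag{2.2}$$

The meaning of this integral is recalled in Section 3.1. The formal correlation is

$$\sum_{n\ge2}\lambda^{n-2}R_n(t,x),\qquad R_n(t,x)=\sum_{p+q=n}\mathrm E[u_p(t,x)\cdot u_q(t,0)].\tag{2.3}$$

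### 2.2 Divergence for the Navier–Stokes and Euler equations

We use polar coordinates $k=\kappa\theta$, and $\sigma$ denotes surface measure on the unit sphere. Call a measure on $(0,\infty)$ *admissible* if it is nonzero and, when $d=2$, not concentrated at a single point. Our assumptions are the following.

**(A)** There are a finite measure $\mu$ on $(0,\infty)$ and a Borel function $\phi\ge0$ such that
$$\Phi(dk)\ge\phi(\kappa,\theta)P(\theta)\,\mu(d\kappa)\,\sigma(d\theta),$$
and $\phi(\kappa,\theta)\mu(d\kappa)$ is admissible for all $\theta$ in a set of positive measure.

**(B)** We have $\int e^{L|k|}\tau(dk)<\infty$ for every $L>0$.

For example, (A) holds whenever the density of the absolutely continuous part of $\Phi$ is positive definite on $k^\perp$ for $k$ in a set of positive measure.

A subset of $\mathbb C$ is *polar* if it has logarithmic capacity zero. Borel polar sets have Hausdorff dimension zero.

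**Theorem 2.1.** *Let $d\ge2$, $\nu\ge0$ and $t>0$. Assume (A), and if $\nu=0$ assume also (B).*

1. *There is a constant $C$ such that $|R_n(t,x)|\le(C\sqrt n)^n$ for all $n$ and $x$.*
2. *For every unit vector $\omega$ there is a Borel polar set $Z\subset\mathbb R$ such that*
$$\limsup_{n\to\infty}\frac{|R_n(t,r\omega)|^{1/n}}{\sqrt n}>0\qquad\text{for all }r\in\mathbb R\setminus Z.$$

*In particular, for almost every $x\in\mathbb R^d$ the series (2.3) diverges for every $\lambda\ne0$.*

An ensemble is *isotropic* if its law is invariant under $O(d)$.

**Corollary 2.2.** *Let $\xi$ be nonzero and isotropic, and assume (B) if $\nu=0$. If $d=2$ and $\tau$ is carried by one circle centered at the origin, then $R_n=0$ for $n\ge3$. In all other cases the conclusions of Theorem 2.1 hold.*

For $\nu=0$ we have $R_n(t,x)=t^{n-2}R_n(1,x)$, so Theorem 2.1 is also a statement about the Taylor series in time. The next result covers the viscous time expansion.

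**Corollary 2.3.** *Assume (A) and (B), and take $\lambda=1$. For almost every $x$, the set of viscosities $\nu\ge0$ for which the Taylor series in $t$ of the correlation at $x$ has a positive radius of convergence is polar.*

**Remark 2.4.**

**(1)** The exceptional set cannot be omitted. If $\nu=0$, conservation of energy gives $R_n(t,0)=0$ for all $n\ge3$.

**(2)** Each $R_n(t,\cdot)$ is the Fourier transform of a finite signed measure, which is the corresponding term of the energy spectrum. Its total variation is at least $|R_n(t,x)|$. Hence the expansion of the spectrum diverges in total variation, that is, in $L^1(dk)$ when densities exist.

**(3)** The divergence is produced by the averaging. By Proposition 5.1, the series has a positive radius of convergence for any single datum whose Fourier transform is a finite measure with compact support.

**(4)** We make no claim about the spectrum at one prescribed wave number, where the behavior may be different, as [14, 18] show in dimension one. Nor do we treat periodic boxes or Borel summability. Our results concern formal series and do not assert that any real solution becomes singular.

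As an example, take $d=3$ and the isotropic energy spectrum $\kappa^4e^{-\kappa^2}$, which satisfies (A) and (B). The first correction is

$$R_4(t,x)=\mathrm E\big[u_1(t,x)\cdot u_3(t,0)+u_2(t,x)\cdot u_2(t,0)+u_3(t,x)\cdot u_1(t,0)\big].$$

At $x=0$ and $\nu=0$, the two outer terms cancel the positive middle one exactly, and the same happens at every higher order. Nevertheless, for each $\nu\ge0$, each $t>0$ and almost every $|x|$, there is $c>0$ such that $|R_{2j}(t,x)|\ge c^jj!$ for infinitely many $j$.

### 2.3 Gravitational collapse

Let now $d=3$ and let $\xi$ be a scalar Gaussian field, the linear density contrast. In standard cosmological perturbation theory [1, 9] the density contrast is expanded as $\sum_n\lambda^nu_n$, where $\lambda$ is the scale factor. Here $u_n$ is given by (2.2) with $M_n=F_{[n]}/n!$. The functions $F_I,G_I$ equal $1$ on singletons, and for $|I|=m\ge2$,

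$$\begin{aligned}F_I&=\sum_{(J,J')}\frac{G_J\,[(2m+1)\alpha F_{J'}+2\beta G_{J'}]}{(2m+3)(m-1)},&\alpha&=\frac{k_I\cdot k_J}{k_J\cdot k_J},\\ G_I&=\sum_{(J,J')}\frac{G_J\,[3\alpha F_{J'}+2m\beta G_{J'}]}{(2m+3)(m-1)},&\beta&=\frac{(k_I\cdot k_I)(k_J\cdot k_{J'})}{2(k_J\cdot k_J)(k_{J'}\cdot k_{J'})}.\end{aligned}\tag{2.4}$$

As usual, terms with $k_J=0$ or $k_{J'}=0$ are omitted. Define $R_n(x)$ as in (2.3). The $j$-loop term of the correlation function is then $\lambda^{2j+2}R_{2j+2}(x)$.

**Theorem 2.5.** *Let $\xi$ be nonzero and isotropic, with $\int e^{L|k|}|k|^{-2}\tau(dk)<\infty$ for all $L>0$. Then, for all $|x|$ outside a polar set,*
$$0<\limsup_{n\to\infty}\frac{|R_n(x)|^{1/n}}{\sqrt n}<\infty.$$
*At these separations the loop expansion diverges for every $\lambda>0$.*

The hypothesis holds for every bounded power spectrum with a sharp or Gaussian cutoff.

## 3 Some auxiliary estimates

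### 3.1 Gaussian averages of kernels

In this section and the next, $\xi$ takes values in $\mathbb R^{d'}$ with $d'\in\{1,d\}$. We factorize $\Phi=\sum_{j=1}^{d'}\varphi_j\varphi_j^*\,\tau$, so that $\sum_j|\varphi_j(k)|^2=1$.

A *kernel of order $n$* is a Borel family of multilinear maps $M(k_1,\dots,k_n):(\mathbb C^{d'})^n\to\mathbb C^{d'}$. It is required to be symmetric in the pairs $(k_i,a_i)$ and to satisfy $M(-k)[\bar a]=\overline{M(k)[a]}$. We write $|M(k)|$ for the operator norm, and set

$$\|M\|_\Phi^2=\int\sum_{j_1,\dots,j_n}\big|M(k)[\varphi_{j_1}(k_1),\dots,\varphi_{j_n}(k_n)]\big|^2\,\tau(dk_1)\cdots\tau(dk_n).$$

In each variable this is the integral of a nonnegative Hermitian form against $\Phi$. It is therefore nondecreasing in $\Phi$.

Suppose that $|M(k)|\le B\prod_iw(k_i)$ with $w\in L^2(\tau)$ even. The integral of $M$ against $\hat\xi^{\otimes n}$, diagonals included, is given by the Hu–Meyer formula [10]:

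$$\mathcal J_n(M)=\sum_{2j\le n}\frac{n!}{2^jj!(n-2j)!}\,I_{n-2j}(\mathrm{Tr}^jM).$$

Here $I_m$ is the multiple Wiener integral, and $\mathrm{Tr}$ contracts two arguments, placed at $k$ and $-k$, against $\Phi(dk)$. Thus (2.2) means $u_n(x)=\mathcal J_n(e^{iK\cdot x}M_n)$. Products of such fields correspond to tensor products of kernels, and a Fourier multiplier acts through its value at $K$. This is why (2.1) and (2.2) describe the Duhamel iteration of (1.1).

**Lemma 3.1.** *Let $M,M'$ be kernels of orders $p,q$, bounded as above with constants $B,B'$ and the same $w$.*

*(a) The expectation $\mathrm E[\mathcal J_p(M)\cdot\mathcal J_q(M')]$ is a sum of integrals indexed by the pairings of the $p+q$ arguments. In each of them, the total wave vectors of $M$ and $M'$ are opposite. The integrals of the absolute values add up to at most*
$$BB'\,(p+q)^{(p+q)/2}\,\|w\|_{L^2(\tau)}^{p+q}.$$

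*(b) We have $\mathrm E|\mathcal J_p(M)|^2\ge p!\,\|M\|_\Phi^2$.*

*Proof.* The expansion in (a) is Wick's formula; see [11]. There are at most $(p+q)^{(p+q)/2}$ pairings. Each pair of arguments contributes at most $\int w^2\sum_j|\varphi_j|^2d\tau=\|w\|^2_{L^2(\tau)}$. For (b), use the orthogonality of the Wiener chaoses and keep only $I_p(M)$. □

### 3.2 Polynomials and subharmonic functions

We use four classical facts.

**(F1)** If a polynomial of degree at most $N$ is bounded by $1$ on $[-1,1]$, then its coefficients are bounded by $3^N$. Indeed, by Bernstein's inequality it is bounded by $(1+\sqrt2)^N$ on an ellipse containing the unit disc.

**(F2)** (Brudnyi–Ganzburg [3].) Let $Q\subset\mathbb R^m$ be a cube, $E\subset Q$ a set of positive measure and $p$ a real polynomial of degree at most $j$. Then $\sup_Q|p|\le(4m|Q|/|E|)^j\sup_E|p|$.

**(F3)** ([22, Theorems 3.4.3 and 3.5.1].) Let $v_n$ be subharmonic on $\mathbb C$ and locally uniformly bounded above. The upper semicontinuous regularization of $\limsup v_n$ is subharmonic, and equals $\limsup v_n$ outside a polar set. If it equals $-\infty$ on a nonpolar set, it does so everywhere, and then $v_n\to-\infty$ locally uniformly.

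**(F4)** ([22, Theorem 5.5.7].) If $E\subset\mathbb R$ is compact and nonpolar, there is $C$ such that $|p(0)|\le C^j\max_E|p|$ for all polynomials of degree at most $j$.

We also need the following identities. If $x_i>0$, $x_J=\sum_{i\in J}x_i$ and $|I|=m\ge2$, then

$$\sum_{(J,J')}x_J^{|J|-1}x_{J'}^{|J'|-1}=2(m-1)x_I^{m-2},\qquad\sum_{(J,J')}x_J^{|J|-1}x_{J'}^{|J'|}=(m-1)x_I^{m-1}.\tag{3.1}$$

For the first, recall Cayley's formula $\sum_T\prod_ix_i^{\deg_T(i)}=x_I^{m-2}\prod_ix_i$, where $T$ runs over the trees on $I$. Count the trees with one marked oriented edge by deleting that edge. The second identity follows from the first by symmetrizing in $J$ and $J'$.

The next lemma is an interpolation inequality whose constants are only exponential in the number of variables. Let $Q_\rho=[-\rho,\rho]^{d-1}$. For $y=(y_1,\dots,y_n)$ with $y_i\in\mathbb C^{d-1}$ and $\alpha\in\{0,\dots,d-1\}^n$, write $\partial_\alpha=\prod_{i:\alpha_i\ne0}\partial/\partial y_i^{\alpha_i}$. Thus each block $y_i$ is differentiated at most once.

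**Lemma 3.2.** *There is $A_0=A_0(d)\ge1$ with the following property. Let $0<\rho\le\min(1,\eta/2)$. For $i\le n$, let $\sigma_i$ be the uniform probability on a subset of $Q_\rho$ of measure at least $|Q_\rho|/2$. If $f$ is holomorphic and bounded on the polydisc of radius $\eta$ in $\mathbb C^{(d-1)n}$, then for all $\alpha$ and all $N\ge n$,*

$$|\partial_\alpha f(0)|\le\rho^{-n}A_0^{n+N}\Big(\|f\|_{L^2(\sigma_1\otimes\cdots\otimes\sigma_n)}+(\rho/\eta)^N\|f\|_\infty\Big).$$

*Proof.* Apply the Gram–Schmidt procedure in $L^2(\sigma_i)$ to the monomials, ordered by degree. This gives real orthonormal polynomials $p^i_\beta$ of degree $|\beta|$, for $\beta\in\mathbb N_0^{d-1}$.

By Chebyshev's inequality, $|p^i_\beta|\le2$ on at least a quarter of $Q_\rho$. So (F2) gives $\sup_{Q_\rho}|p_\beta^i|\le2(16d)^{|\beta|}$. By Bernstein's inequality at the midpoint of an interval, the value and the first derivatives of $p^i_\beta$ at $0$ are then at most $\rho^{-1}(32d)^{|\beta|+1}$.

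Let $T$ be the Taylor polynomial of $f$ of total degree $N$. It is a combination of the orthonormal products $\prod_ip^i_{\beta_i}(y_i)$ with $\sum_i|\beta_i|\le N$, and there are at most $2^{N+(d-1)n}$ of these. The Cauchy–Schwarz inequality yields

$$|\partial_\alpha f(0)|=|\partial_\alpha T(0)|\le\rho^{-n}(2^d\cdot32d)^{n+N}\|T\|_{L^2(\sigma_1\otimes\cdots\otimes\sigma_n)}.$$

Finally, for $y\in Q_\rho^n$, Cauchy's estimates for $z\mapsto f(zy)$ give
$$|f(y)-T(y)|\le\|f\|_\infty\sum_{j>N}(\rho/\eta)^j\le\|f\|_\infty(\rho/\eta)^N.\qquad\square$$

## 4 A criterion for divergence

### 4.1 Control of the cancellations

**Theorem 4.1.** *Let $M_n$ be a kernel of order $n$ for each $n\ge1$, and define $u_n(x)$ and $R_n(x)$ by (2.2) and (2.3). Let $\omega$ be a unit vector. Assume the following.*

**(H1)** *For every $L>0$ there are $C_L$ and an even $w_L\in L^2(\tau)$ such that $e^{L|K|}|M_n(k)|\le C_L^n\prod_iw_L(k_i)$ for all $n$.*

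**(H2)** *There is $c>0$ such that $\|(\omega\cdot K)^nM_n\|_\Phi\ge(cn)^n$ for all $n$.*

*Then $\sup_x|R_n(x)|\le(C\sqrt n)^n$ for some $C$, and the Borel set*
$$Z=\{r\in\mathbb R:\ |R_n(r\omega)|^{1/n}/\sqrt n\to0\}$$
*is polar.*

*Proof.* The upper bound follows from (H1) and Lemma 3.1(a). We suppose that $Z$ is not polar and reach a contradiction in three steps.

*Step 1: Propagation of smallness.* For $|z|\le L$ we have $|e^{iz\omega\cdot K}|\le e^{L|K|}$. By (H1) and Lemma 3.1(a), the function $z\mapsto R_n(z\omega)$ is entire, and it is bounded by $(C_L'\sqrt n)^n$ on $|z|\le L$. Hence (F3) applies to
$$v_n(z)=\tfrac1n\log|R_n(z\omega)|-\tfrac12\log n,$$
and $v_n\to-\infty$ locally uniformly. Consequently, for each $L$ there is $D_L$ such that

$$\sup_{|z|\le L}|R_n(z\omega)|\le D_L\,n^{n/2}\qquad\text{for all }n.\tag{4.1}$$

*Step 2: High derivatives.* Fix $m\ge1$. In the real Hilbert space of square integrable random vectors, consider

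$$X_n=m^{-m}(\omega\cdot\nabla)^mu_n(0)=\mathcal J_n\big((i\omega\cdot K/m)^mM_n\big).$$

We have $(|K|/m)^m\le e^{|K|}$. So (H1) with $L=1$, (H2) and Lemma 3.1 provide constants $A\ge1$ and $c_1>0$, independent of $m$, such that

$$\|X_n\|\le(A\sqrt n)^n\quad\text{for all }n,\qquad\|X_m\|\ge(c_1\sqrt m)^m.\tag{4.2}$$

Put $\Gamma_n=\sum_{p+q=n}\langle X_p,X_q\rangle$. Since the total wave vectors are opposite in every pairing,

$$\Gamma_n=(-1)^mm^{-2m}\,\frac{d^{2m}}{dz^{2m}}R_n(z\omega)\Big|_{z=0}.$$

Cauchy's estimate, (4.1) and the inequality $(2m)!\le(2m)^{2m}$ give

$$|\Gamma_n|\le D_L\,(2/L)^{2m}\,n^{n/2}.\tag{4.3}$$

*Step 3: Truncation.* Let $\ell\ge1$ be an integer, $N=\ell m$ and $\varepsilon=1/(36A)$. Define

$$Y(s)=\sum_{n=1}^N\Big(\frac{\varepsilon s}{\sqrt N}\Big)^nX_n,\qquad s\in[-1,1].$$

In the expansion of $\|Y(s)\|^2$, the term of degree $n\le N$ is $\Gamma_n(\varepsilon s/\sqrt N)^n$. By (4.2), the terms of degree $n>N$ are bounded by $n(A\varepsilon)^n\le18^{-n}$. Using (4.3), we get

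$$\sup_{|s|\le1}\|Y(s)\|^2\le D_L(2/L)^{2m}+18^{-N}.$$

Now apply (F1) to the coefficient of $s^m$ in $\langle Y(s),X_m\rangle/\|X_m\|$. With the lower bound in (4.2), this gives

$$\Big(\frac{c_1^2\varepsilon^2}{\ell}\Big)^m\le9^{\ell m}\Big(D_L(2/L)^{2m}+18^{-\ell m}\Big).$$

Taking $m$-th roots and letting $m\to\infty$, we obtain

$$\frac{c_1^2\varepsilon^2}{\ell}\le\max\Big(\frac{4\cdot9^\ell}{L^2},\,2^{-\ell}\Big)\qquad\text{for all }\ell\text{ and }L.$$

This is false if we choose first $\ell$ and then $L$ large enough. □

### 4.2 Reduction to collinear wave vectors

We now reduce (H2) to a computation on a half-line. In the scalar case, $P$ is to be read as $1$ in (A) and throughout this subsection. Let

$$\theta(y)=\big(y,\sqrt{1-y\cdot y}\,\big),\qquad\text{so that }\theta(0)=e_d.$$

**Lemma 4.2.** *Assume (A) and let $\omega$ be a unit vector. There are orthonormal coordinates with $\omega\cdot e_d\ne0$, an admissible probability measure $\pi$ on an interval $[\kappa_-,\kappa_+]\subset(0,\infty)$, constants $c_0,\rho_0>0$ and a Borel set $E\subset[\kappa_-,\kappa_+]\times\{|y|<1\}$ such that:*

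*(i) for $\pi$-almost all $\kappa$, the section $E_\kappa$ satisfies $|E_\kappa\cap Q_\rho|\ge|Q_\rho|/2$ for all $\rho\le\rho_0$;*

*(ii) $\Phi$ dominates the image of $c_0\mathbf 1_E\,P(\theta(y))\,\pi(d\kappa)\,dy$ under $(\kappa,y)\mapsto\kappa\theta(y)$.*

*Proof.* If an admissible measure is carried by an increasing union of sets, then its restriction to one of them is admissible. Hence, for some integer $j$, the set
$$W=\{(\kappa,\theta):1/j\le\kappa\le j,\ \phi(\kappa,\theta)\ge1/j\}$$
has the following property: the restriction of $\mu$ to $W^\theta=\{\kappa:(\kappa,\theta)\in W\}$ is admissible for a non-null set of $\theta$.

By Lebesgue's density theorem and Fubini's theorem, almost every $\theta$ is a density point of $\{\theta':(\kappa,\theta')\in W\}$ for $\mu$-almost every $\kappa\in W^\theta$. Choose $\theta_0$ with both properties and with $\omega\cdot\theta_0\ne0$. Take $e_d=\theta_0$, and let $E=\{(\kappa,y):(\kappa,\theta(y))\in W\}$.

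As $\rho_0\downarrow0$, the set of $\kappa\in W^{\theta_0}$ which satisfy the inequalities in (i) increases to almost all of $W^{\theta_0}$. For $\rho_0$ small, the restriction of $\mu$ to this set is therefore admissible, and we normalize it to obtain $\pi$. Property (ii) holds because $\sigma\ge dy$ in this chart. □

For $\kappa\in[\kappa_-,\kappa_+]^n$, consider the components of the maps

$$y\mapsto M_n\big(\kappa_1\theta(y_1),\dots,\kappa_n\theta(y_n)\big)[e_{j_1},\dots,e_{j_n}].\tag{4.4}$$

Let $\mathcal D_n(\kappa)$ be the maximum of $|\partial_\alpha f(0)|$ over all these scalar functions $f$ and all $\alpha$.

**Proposition 4.3.** *In the setting of Lemma 4.2, assume that $M_n(k)[a]$ depends on each $a_i$ only through $P(k_i)a_i$. Suppose that there are $\eta,C_2,c_2>0$ such that, for all $n$:*

*(a) the functions (4.4) extend holomorphically to the polydisc of radius $\eta$, where they are bounded by $C_2^n$, uniformly in $\kappa$;*

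*(b) $\int\mathcal D_n\,d\pi^{\otimes n}\ge c_2^n$.*

*Then (H2) holds.*

*Proof.* Fix $\rho\le\min(1,\rho_0,\eta/(2A_0))$ so small that, on $Q_\rho$, the number $\omega\cdot\theta(y)$ has constant sign and modulus at least $|\omega\cdot e_d|/2$. Let $\sigma_\kappa$ be the uniform probability on $E_\kappa\cap Q_\rho$. Let $H_n(\kappa)^2$ be the sum, over all the functions $f$ in (4.4), of $\|f\|^2_{L^2(\sigma_{\kappa_1}\otimes\cdots\otimes\sigma_{\kappa_n})}$.

Lemma 3.2 with $N=\ell n$ gives

$$\mathcal D_n(\kappa)\le\big(A_0^{1+\ell}/\rho\big)^nH_n(\kappa)+\big(A_0C_22^{-\ell}/\rho\big)^n.$$

Choose $\ell$ with $A_0C_22^{-\ell}/\rho\le c_2/2$, and integrate against $\pi^{\otimes n}$. By (b) and the Cauchy–Schwarz inequality, $\int H_n^2\,d\pi^{\otimes n}\ge c_3^n$ for some $c_3>0$.

On the wave vectors involved, $|\omega\cdot K|\ge n\kappa_-|\omega\cdot e_d|/2$. Using Lemma 4.2 and the monotonicity of $\|\cdot\|_\Phi$, we conclude that

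$$\|(\omega\cdot K)^nM_n\|_\Phi^2\ge\Big(\frac{n\kappa_-|\omega\cdot e_d|}{2}\Big)^{2n}\Big(\frac{c_0|Q_\rho|}{2}\Big)^nc_3^n.\qquad\square$$

In both applications we choose $\eta=\eta(d)$ such that $|\theta(y)-e_d|\le1/10$ on the complex polydisc of radius $\eta$. Let $k_i=\kappa_i\theta(y_i)$ and $\kappa_I=\sum_{i\in I}\kappa_i$. Then $k_I/\kappa_I$ is a convex combination of the vectors $\theta(y_i)$, so

$$|k_I|\le1.1\,\kappa_I,\qquad\mathrm{Re}(k_I\cdot k_I)\ge0.79\,\kappa_I^2,\qquad\|P(k_I)\|\le3.\tag{4.5}$$

## 5 Proof of Theorem 2.1

We check (H1) first, and then the two conditions of Proposition 4.3. The recursion (2.1) has the same form in all orthonormal coordinates.

### 5.1 Upper bounds on the kernels

**Proposition 5.1.** *Let $|a_i|\le1$.*

*(a) For $\nu\ge0$ and real wave vectors, $|U_I(t)|\le(tS_I)^{|I|-1}$.*

*(b) For $\nu>0$, real wave vectors and any $L>0$, we have $e^{L|K|}|M_n|\le C^n$, with $C=C(L,\nu,t)$.*

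*(c) For $\nu\geq 0$, condition (a) of Proposition 4.3 holds.*

*Proof.* (a) We have $k_J\cdot U_J=0$, and hence $|k_I\cdot U_J|\le S_{J'}|U_J|$. Let $|I|=m$. By induction and (3.1),

$$|U_I(t)|\le\frac{t^{m-1}}{m-1}\sum_{(J,J')}S_J^{|J|-1}S_{J'}^{|J'|}=(tS_I)^{m-1}.$$

(b) We use exponential weights as in Foias and Temam [6]. Put
$$N_I=\sup_{s\le t}e^{L|k_I|s/t}|U_I(s)|,\qquad B=e^{L^2/(2\nu t)}.$$
For $0\le s\le t$ we have $e^{L|k|s/t-\nu|k|^2s}\le Be^{-\nu|k|^2s/2}$. Moreover

$$\int_0^t|k|e^{-\nu|k|^2s/2}ds\le\min\Big(t|k|,\frac2{\nu|k|}\Big)\le\sqrt{2t/\nu}.$$

Since $|k_I|\le|k_J|+|k_{J'}|$, it follows from (2.1) that

$$N_{\{i\}}\le B,\qquad N_I\le B\sqrt{2t/\nu}\sum_{(J,J')}N_JN_{J'}.$$

Iterating, we obtain a sum over planar binary trees with $n$ labelled leaves, of which there are at most $4^nn!$. Thus $N_{[n]}\le C^nn!$.

(c) By (4.5), the $U_I$ are holomorphic in $y$ and the exponentials in (2.1) have modulus at most $1$. The identity $k_J\cdot U_J=0$ still holds. The induction in (a) now gives $|U_{[n]}(t)|\le3^{2n-1}(2tn\kappa_+)^{n-1}$, which is at most $C^nn!$. □

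For $\nu>0$, part (b) gives (H1) with $w_L=1$. For $\nu=0$, part (a) gives

$$e^{L|K|}|M_n|\le t^{n-1}e^{LS_{[n]}}S_{[n]}^{n-1}/n!\le t^{n-1}\prod_ie^{(L+1)|k_i|},$$

so (H1) follows from (B).

### 5.2 Stagnation-point flows

Let $b=\min(2,d-1)$ and

$$h(\kappa,\kappa')=\frac{(\kappa-\kappa')^2}{2\kappa\kappa'}+1-\frac1b\ \ge0.$$

Define nonnegative functions by $g_{\{i\}}(t)=e^{-\nu\kappa_i^2t}$ and

$$g_I(t)=\sum_{(J,J')}h(\kappa_J,\kappa_{J'})\int_0^te^{-\nu\kappa_I^2(t-s)}g_J(s)g_{J'}(s)\,ds.\tag{5.1}$$

Consider a function of $(y_i,a_i)$ which is linear in $a_i$. Let $\Lambda_i$ be the operation which sets $a_i=e_j$, applies $(ib\kappa_i)^{-1}\partial/\partial y_i^j$ at $y_i=0$, and sums over $j=1,\dots,b$. (The factor $i$ in $ib\kappa_i$ is the imaginary unit.) Put $\Lambda_I=\prod_{i\in I}\Lambda_i$. Finally, let

$$x_h=\sum_{j\le b}x_je_j,\qquad Z_\kappa(x)=e^{i\kappa x_d}\Big(\frac{x_h}b+\frac i\kappa e_d\Big).$$

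**Proposition 5.2.** *With $k_i=\kappa_i\theta(y_i)$, we have*
$$\Lambda_I\big[U_I(t)e^{ik_I\cdot x}\big]=g_I(t)Z_{\kappa_I}(x).$$

*Proof.* Denote the left-hand side by $V_I$. Let $\mathcal E_\kappa$ be the space of functions of the form $p(x)e^{i\kappa x_d}$ with $p$ a polynomial. We argue by induction on $|I|$.

For a singleton, $k\cdot k=\kappa^2$ does not depend on $y$, and

$$\frac{\partial}{\partial y^j}\Big[P(\theta(y))e_j\,e^{i\kappa\theta(y)\cdot x}\Big]_{y=0}=(i\kappa x_je_j-e_d)e^{i\kappa x_d}.$$

Summing over $j\le b$ and dividing by $ib\kappa$ gives $Z_\kappa$, as required.

Let now $|I|\ge2$. By (2.1), the fields $W_I=U_Ie^{ik_I\cdot x}$ satisfy

$$\partial_tW_I-\nu\Delta W_I+\sum_{(J,J')}(W_J\cdot\nabla)W_{J'}=-\nabla\mathsf p_I,\qquad\mathrm{div}\,W_I=0,\qquad W_I(0)=0.\tag{5.2}$$

Here $\mathsf p_I$ is a multiple of $e^{ik_I\cdot x}$, holomorphic in $y$. The fields $W_J$ and $W_{J'}$ depend on disjoint sets of variables $(y_i,a_i)$. Applying $\Lambda_I$, we find that the $V_I$ also satisfy (5.2). The components of $V_I$ and the new pressure lie in $\mathcal E_{\kappa_I}$, with polynomial factors of degree at most $|I|$.

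In this class, the nonlinear term determines the solution of (5.2). Indeed, on $\mathcal E_\kappa$ the Laplacian is $-\kappa^2$ plus an operator which lowers the degree, so it is injective. The difference of two pressures is harmonic and therefore vanishes. The difference of the velocities then solves a homogeneous linear differential equation in finite dimension with zero initial value.

It remains to check that $g_IZ_{\kappa_I}$ is a solution. We have $\mathrm{div}\,Z_\kappa=0$ and $\Delta Z_\kappa=-\kappa^2Z_\kappa$. Furthermore,

$$(Z_\kappa\cdot\nabla)Z_{\kappa'}=e^{i(\kappa+\kappa')x_d}\Big[\Big(\frac1b-\frac{\kappa'}\kappa\Big)\frac{x_h}b-\frac i\kappa e_d\Big].$$

This differs from $(1/b-\kappa'/\kappa)Z_{\kappa+\kappa'}$ by a multiple of $\nabla e^{i(\kappa+\kappa')x_d}$. So (5.2) is satisfied as soon as $g_I(0)=0$ and

$$g_I'+\nu\kappa_I^2g_I=\sum_{(J,J')}\Big(\frac{\kappa_{J'}}{\kappa_J}-\frac1b\Big)g_Jg_{J'}.$$

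After symmetrization in $J$ and $J'$, this is (5.1). □

Evaluate the last component of this identity at $x=0$, for $I=[n]$. The right-hand side has modulus $g_{[n]}(t)/\kappa_{[n]}$. The left-hand side is an average of $b^n$ derivatives $n!\,\partial_\alpha f(0)$ of the functions (4.4), divided by a number of modulus $\prod_i\kappa_i$. Hence

$$\mathcal D_n(\kappa)\ge\frac{\kappa_-^n}{n\kappa_+}\,\frac{g_{[n]}(t)}{n!}.\tag{5.3}$$

### 5.3 Study of the positive recursion

**Proposition 5.3.** *Let $\pi$ be admissible, and set $\gamma_n(s)=\frac1{n!}\int g_{[n]}(s)\,d\pi^{\otimes n}$. For each $t>0$ there is $c>0$ such that $\gamma_n(t)\ge c^n$ for all $n$.*

*Proof.* We proceed in two steps.

*Step 1: Strict positivity.* For every $\kappa>0$ we have $\int h(\kappa,\kappa')\pi(d\kappa')>0$. If $b=2$, this holds because $h\ge1/2$. If $b=1$, then $d=2$, and it holds because $\pi$ is not a point mass. Keep only the term $J=[n-1]$, $J'=\{n\}$ in (5.1), and integrate first in $\kappa_n$. By induction, the continuous function $\gamma_n$ is positive on $(0,\infty)$.

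*Step 2: An exponential lower bound.* Let $\delta=\kappa_-/(4\kappa_+)\le1/4$. Take $n\ge1/\delta$ and $j=\lfloor\delta n\rfloor$, so that $\delta n/2\le j\le n/4$. If $|J|=j$ and $|J'|=n-j$, then $\kappa_J\le n\kappa_-/4$ and $\kappa_{J'}\ge3n\kappa_-/4$. Hence $h(\kappa_J,\kappa_{J'})\ge1/2$. Keeping these partitions in (5.1), in both orders, we get

$$\gamma_n(s)\ge\int_0^se^{-\nu\kappa_+^2n^2(s-s')}\gamma_j(s')\gamma_{n-j}(s')\,ds'.$$

Put $t_n=tn/(n+1)$ and $m_n=\min_{[t_n,t]}\gamma_n>0$. For $s\in[t_n,t]$, restrict the integral to $s-s'\le t_n-t_{n-1}=t/(n(n+1))$. Then $s'\ge t_{n-1}$, and we obtain

$$m_n\ge\frac{\zeta}{n^2}\,m_jm_{n-j},\qquad\zeta=\frac t2e^{-\nu\kappa_+^2t}.$$

Let $B=16/(\zeta\delta^2)$. Choose $c>0$ such that $m_n\ge Bn^2c^n$ for the finitely many $n<1/\delta$. The same inequality then holds for all $n$ by induction, because $j(n-j)\ge\delta n^2/4$ and

$$\frac\zeta{n^2}\,B^2j^2(n-j)^2c^n\ge\frac{\zeta B^2\delta^2}{16}\,n^2c^n=Bn^2c^n.$$

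Decreasing $c$ gives the claim. □

### 5.4 Conclusion

*Proof of Theorem 2.1.* Fix $\omega$ and apply Lemma 4.2. The kernels depend on $a_i$ only through $P(k_i)a_i$. Condition (a) of Proposition 4.3 is Proposition 5.1(c), and condition (b) follows from (5.3) and Proposition 5.3. Thus (H2) holds. Since (H1) was checked in Section 5.1, Theorem 4.1 gives both assertions.

The Borel set of those $x$ for which $|R_n(t,x)|^{1/n}/\sqrt n\to0$ meets each line through the origin in a null set. It is therefore Lebesgue negligible. □

*Proof of Corollary 2.2.* An isotropic divergence-free ensemble has $\Phi=P(\theta)\mu(d\kappa)\sigma(d\theta)$ for some finite measure $\mu$. So (A) holds unless $d=2$ and $\mu$ is a point mass.

In that case, use the vorticity form of the equation. The interaction of two modes carries the factor $\det(k_1,k_2)(|k_1|^2-|k_2|^2)$, which vanishes on the support of $\tau\otimes\tau$. By (2.1), all $U_I$ with $|I|\ge2$ then vanish on the support. □

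*Proof of Corollary 2.3.* Rescaling the time variables in (2.1) shows that $R_n(t,x)=t^{n-2}\psi_n(\nu t,x)$, where $\psi_n$ does not depend on $\nu$. The function $\psi_n(\cdot,x)$ is smooth on $[0,\infty)$ by (B), since each derivative only brings down a polynomially bounded function of the wave vectors. The coefficient of $t^j$ in the correlation is thus

$$T_j(\nu)=\sum_{n=2}^{j+2}\frac{\psi_n^{(j+2-n)}(0,x)}{(j+2-n)!}\,\nu^{j+2-n}.$$

This is a polynomial in $\nu$ of degree at most $j$, and $T_j(0)$ is the inviscid coefficient $R_{j+2}(1,x)$.

Take an $x$ at which the inviscid series has zero radius of convergence. For $m\in\mathbb N$, consider the compact set
$$E_m=\{\nu\in[0,m]:|T_j(\nu)|\le m^{j+1}\text{ for all }j\}.$$
If $E_m$ were nonpolar, (F4) would give $|T_j(0)|\le C^jm^{j+1}$, a contradiction. The viscosities with a positive radius of convergence form the set $\bigcup_mE_m$, which is therefore polar. □

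## 6 Proof of Theorem 2.5

A nonzero isotropic ensemble satisfies the scalar version of (A). We check the remaining hypotheses in three steps.

*Step 1: Condition (H1).* Put $N_I=\max(|F_I|,|G_I|)/|k_I|$. If $|I|\ge2$ and $k_I=0$, then $F_I=G_I=0$, and we set $N_I=0$. We have

$$|\alpha|\le\frac{|k_I|}{|k_J|},\qquad|\beta|\le\frac{|k_I|^2}{2|k_J||k_{J'}|}.\tag{6.1}$$

Since $|k_I|$ and $|k_{J'}|$ are at most $S_I$, the recursion (2.4) gives, for $|I|=m$,

$$N_I\le\frac{S_I}{m-1}\sum_{(J,J')}N_JN_{J'},\qquad N_{\{i\}}=\frac1{|k_i|}.$$

By induction and (3.1), $N_I\le(2S_I)^{m-1}/\prod_{i\in I}|k_i|$. Therefore

$$e^{L|K|}|M_n|\le\frac{2^ne^{LS_{[n]}}S_{[n]}^n}{n!\prod_i|k_i|}\le2^n\prod_i\frac{e^{(L+1)|k_i|}}{|k_i|},$$

and (H1) follows from the assumption on $\tau$.

*Step 2: Complex wave vectors.* Let $k_i=\kappa_i\theta(y_i)$ with $y$ in the polydisc of radius $\eta$. By (4.5), the kernels are holomorphic there. Moreover, (6.1) holds with each $|k_\bullet|$ replaced by $\kappa_\bullet$, at the cost of a factor $4$. The same induction gives $|F_{[n]}|\le(8\kappa_{[n]})^n/\prod_i\kappa_i\le C^nn!$. This is condition (a) of Proposition 4.3.

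*Step 3: Collinear wave vectors.* At $y=0$ we have $\alpha=\kappa_I/\kappa_J$ and $\beta=\kappa_I^2/(2\kappa_J\kappa_{J'})$. We claim that

$$F_I=G_I=\frac{\kappa_I^{|I|}}{\prod_{i\in I}\kappa_i},$$

which is the known expansion of the Zel'dovich solution [14]. Assume this for smaller sets, and let $|I|=m$. By (3.1), both $\sum\alpha G_JF_{J'}$ and $\sum\beta G_JG_{J'}$ equal $(m-1)\kappa_I^m/\prod_{i\in I}\kappa_i$. The claim then follows from (2.4).

By the inequality of arithmetic and geometric means, $F_{[n]}\ge n^n\ge n!$. Taking the derivative of order zero, we get $\mathcal D_n\ge1$, which is condition (b).

Proposition 4.3 now gives (H2), and Theorem 4.1 applies. Since $R_n(x)$ depends only on $|x|$, this proves Theorem 2.5. □
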